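\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\arc}{\mathrm{arc}}
\newcommand{\Sch}{\mathrm{Sch}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention*}{Conventions}

\begin{document}

\title{A short proof of the criterion for $\arc$-descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

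\begin{abstract}
Bhatt and Mathew showed that, for a finitary $v$-sheaf with truncated values,
$\arc$-descent is equivalent to Milnor excision, and also to excision for
absolutely integrally closed valuation rings. We give a short, self-contained
proof of this theorem.

The main tool is a variant of Chevalley's construction of valuation rings, which
yields at once the reduction to valuation rings and the reduction to rank
$\leq 1$. It replaces the ultraproducts, the hypercovers, the induction on
intervals of primes and the structure theorem for finitely presented $v$-covers
used in the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a new proof of the main result of Bhatt--Mathew
\cite[Theorem~4.1]{BM}, which describes the gap between $v$-descent and
$\arc$-descent. Their theorem reduces $\arc$-descent, and with it excision, to a
calculation on valuation rings. It is the source of $\arc$-descent for torsion
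\'etale cohomology and for perfect complexes on perfect schemes
\cite[\S 5]{BM}.

\subsection{Descent and excision}

We first recall the terms of the statement, following \cite{BM}. For a
quasi-compact quasi-separated (qcqs) scheme $S$, let $\Sch_S$ be the category of
qcqs $S$-schemes. An \emph{extension} of valuation rings is an injective local
homomorphism between them; such a map is faithfully flat. A valuation ring is
\emph{absolutely integrally closed}, or \emph{aic}, when its fraction field is
algebraically closed.

\begin{definition}[$v$-covers and $\arc$-covers]
A map $Y \to X$ of qcqs schemes is a \emph{$v$-cover} if each map
$\spec(V) \to X$, with $V$ a valuation ring, lifts to $Y$ after passage to some
extension $V \to W$. Restricting both $V$ and $W$ to have rank $\leq 1$ gives the
notion of an \emph{$\arc$-cover}.
\end{definition}

Both classes are visibly stable under composition and base change.

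\begin{definition}[Finitary sheaves]
A functor $\sF \colon \Sch_S^{op} \to \sC$ to an $\infty$-category is a
\emph{$v$-sheaf} (resp.\ an \emph{$\arc$-sheaf}) if it turns finite disjoint
unions into products and $\sF(X) \xrightarrow{\sim} \Tot \sF(Y_\bullet)$ whenever
$Y_\bullet$ is the \v{C}ech nerve of a $v$-cover (resp.\ an $\arc$-cover)
$Y \to X$. It is \emph{finitary} if it turns cofiltered limits with affine
transition maps into colimits.
\end{definition}

\begin{definition}[Excision]
An \emph{excision datum} $(A,I) \to (B,J)$ is a ring map $A \to B$ restricting to
a bijection between ideals $I \subset A$ and $J \subset B$. Consider the squares
\[
\xymatrix{ \sF(A) \ar[r] \ar[d] & \sF(B) \ar[d] \\ \sF(A/I) \ar[r] & \sF(B/J) }
\qquad\qquad
\xymatrix{ \sF(V) \ar[r] \ar[d] & \sF(V_\p) \ar[d] \\ \sF(V/\p) \ar[r] & \sF(\kappa(\p)). }
\]
The functor $\sF$ satisfies \emph{excision} if the first is cartesian for all
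excision data over $S$. It satisfies \emph{aic-$v$-excision} if the second is
cartesian for all aic valuation rings $V$ over $S$ and all primes $\p \subset V$.
\end{definition}

Finally, $\sC$ is \emph{compactly generated by cotruncated objects} if it is
compactly generated and, for each compact object $c$, there is an $n$ such that
$\Map(c,-)$ has $n$-truncated values. Examples are
$\mathcal{D}(\mathbb{Z})^{\geq 0}$ and the $\infty$-category $\sS_{\leq n}$ of
$n$-truncated spaces.

\begin{theorem}[Bhatt--Mathew, Theorem~\ref{main} below]
Let $R$ be any ring, and let $\sC$ be compactly generated by cotruncated objects.
For a finitary $v$-sheaf $\Sch_R^{op} \to \sC$, the properties of $\arc$-descent,
excision and aic-$v$-excision are equivalent.
\end{theorem}

\subsection{The argument and its antecedents}

The proof in \cite{BM} has three stages. The reduction to aic valuation rings
uses ultraproducts, sheaves on Stone--\v{C}ech compactifications, hypercovers and
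a calculus of maps of universal descent \cite[\S 3]{BM}. Descent over a valuation
ring is then proved by an induction on intervals of primes
\cite[Lemma~4.7, Proposition~4.8]{BM}, whose limit step rests on Rydh's structure
theorem for finitely presented $v$-covers \cite[Theorem~3.12]{Rydh}. Excision
comes last, after a further reduction to rank $\leq 1$
\cite[Corollary~4.11, \S 4.2]{BM}.

Here all of these reductions come from one elementary observation
(Lemma~\ref{zorn}). Suppose that a finitary, $v$-local assertion fails over some
ring. Divide by a largest possible ideal so that it still fails; the quotient is
a domain $A$. Then enlarge $A$ as far as possible inside an algebraic closure of
its fraction field so that the assertion still fails; the result is a valuation
ring $V$. The assertion holds over each proper localization of $V$, by the second
choice. It holds over each proper quotient of $V$ by the first choice, because a
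nonzero ideal of $V$ contains a nonzero element of $A$. So if the assertion glues
from $V_\p$ and $V/\p$ to $V$, then $V$ has rank $\leq 1$.

We use this twice. First we deduce excision from aic-$v$-excision, by a
computation over valuation rings of arbitrary rank. Excision then makes the bound
on the rank available, and over a valuation ring of rank $\leq 1$ every
$\arc$-cover is a $v$-cover.

\begin{remark}[Relation to earlier work]
The choice between $x$ and $x^{-1}$ in Lemma~\ref{zorn} is taken from the
classical proof of Chevalley's extension theorem \cite[Theorem~3.1.1]{EP}. Zorn's
lemma on ideals is a familiar substitute for noetherian induction; see for
instance \cite[\S 2.1]{EHIK}. That aic valuation rings are the points of the
$h$-topology, and form a conservative family by Deligne's theorem, is in
Goodwillie--Lichtenbaum \cite{GL} and Gabber--Kelly \cite{GK}. The use of excision
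to pass to rank $\leq 1$ goes back to Huber--Kelly \cite{HK}. Forms of our
Proposition~\ref{detect} appear, with other proofs, in
\cite[Proposition~3.32, Corollary~4.11]{BM} and \cite[\S 2.2]{BEM}.
Elmanto--Hoyois--Iwasa--Kelly \cite[Theorem~A]{EHIK} prove a cdh analog of the
theorem, in which excision is already obtained without passing through descent.

From \cite{BM} we keep the easy implications, the comparison of two sheaves on
valuation rings, the induction on the truncation level, and the use of closed
covers and pasting of squares to prove excision. What we have not seen elsewhere
is the two-step maximal counterexample of Lemma~\ref{zorn}, with its control of
the rank, and the resulting short route to the theorem through
Lemma~\ref{milnor}. No result of the papers on descent just cited is used below.
\end{remark}

\begin{convention*}
A \emph{ring over $X$} is a commutative ring $A$ with a map $\spec(A) \to X$. We
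abbreviate $\sF(\spec(A))$ to $\sF(A)$ and $\Sch_{\spec(A)}$ to $\Sch_A$, and we
write $Y_A$ for the base change of an $X$-scheme $Y$.

We use the following textbook facts \cite[Ch.~VI]{Bourbaki}. Every local domain
is dominated by a valuation ring. If $V$ is a valuation ring with fraction field
$K$, then its ideals are totally ordered, so that its proper radical ideals are
prime; $V$ is integrally closed; every ring between $V$ and $K$ is a valuation
ring; and no other local subring of $K$ dominates $V$. If $V$ has rank (that is,
Krull dimension) $\leq 1$, then only $0$ is divisible by all powers of a given
nonunit.

Filtered colimits of spaces commute with finite limits. In $\sS_{\leq n}$ they
also commute with totalizations, since there $\Tot$ agrees with the partial
totalization $\Tot^{n+2}$, which is a finite limit
(cf.~\cite[Lemma~1.3.3.10]{HA}).
\end{convention*}

\section{Covers and excision data}

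This section contains the commutative algebra that we need: a list of $v$-covers
in \S\ref{ss:covers}, and the behavior of excision data over valuation rings in
\S\ref{ss:data}.

\subsection{Examples of $v$-covers}
\label{ss:covers}

The following examples are well known.

\begin{lemma}
\label{covers}
The following maps are $v$-covers.
\begin{enumerate}
\item The map $\bigsqcup_i X_i \to X$ attached to a finite cover of a qcqs scheme
by quasi-compact opens, or by closed subschemes.
\item The map $\spec(A[x]) \sqcup \spec(A[x^{-1}]) \to \spec(A)$, where $A$ is a
subring of a field $K$ and $x \in K^\times$.
\item Any $\arc$-cover of the spectrum of a valuation ring of rank $\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Open covers are $v$-covers because valuation rings are local. In general, to lift
$\spec(V) \to X$ to $Y$ after an extension, it is enough to find a specialization
$y \rightsquigarrow y'$ in $Y_V$ with $y$ over the generic point and $y'$ over the
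closed point: one then dominates the local ring at $y'$ of the reduced closure of
$y$ by a valuation ring. Hence proper surjections are $v$-covers (choose $y$ and
use closedness), and so are faithfully flat maps (choose $y'$ and use going
down).

A finite closed cover is a proper surjection, which gives (1). For (2), the
reduced closure of the point $x$ in $\mathbb{P}^1_A$ is proper and dominant, hence
surjective, over $\spec(A)$, and its two standard open charts are $\spec(A[x])$
and $\spec(A[x^{-1}])$. A cover as in (3) is by definition refined by an
extension of valuation rings, which is faithfully flat.
\end{proof}

\subsection{Excision data and valuation rings}
\label{ss:data}

The first lemma accounts for the easy implications of the theorem.

\begin{lemma}[{cf.~\cite[Proposition~2.8, Corollary~2.9]{BM}}]
\label{basic}
For a prime $\p$ of a valuation ring $V$, the map
$(V,\p) \to (V_\p, \p V_\p)$ is an excision datum, and
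$\spec(V_\p) \sqcup \spec(V/\p) \to \spec(V)$ is an $\arc$-cover.
\end{lemma}

\begin{proof}
If $t \in \p$ and $s \in V \setminus \p$, then $t$ does not divide $s$, so $t/s$
lies in $V$, and hence in $\p$. Thus $\p = \p V_\p$. Now let $g \colon V \to W$ be
a map to a valuation ring of rank $\leq 1$. If $g$ does not factor through
$V_\p$, then $g(s)$ is a nonunit for some $s \notin \p$. All powers of $s$ divide
each element of $\p$, so $g(\p) = 0$.
\end{proof}

The second lemma says that, over a valuation ring, every excision datum is close
to one of this form.

\begin{lemma}
\label{milnor}
Let $f \colon (A,I) \to (B,J)$ be an excision datum, let $V$ be any $A$-algebra,
and put $C = V \otimes_A B$.
\begin{enumerate}
\item For $s \in I$, the map $V[1/s] \to C[1/s]$ is an isomorphism.
\item If $C \to W$ is a surjection such that $V \to W$ is injective, then the
closed subschemes $\spec(W)$ and $\spec(C/IC)$ cover $\spec(C)$.
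\item Suppose that $V$ is a valuation ring with fraction field $K$ and that
$0 \neq IV \neq V$. Put $\q = \sqrt{IV}$. Then the $V$-algebra $C$ surjects onto
a valuation ring $W$ with $V \subset W \subset K$, such that $\sqrt{IW} = \q$ and
$W_\q = V_\q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $s \in I$ kills the kernel and the cokernel of $f$, which gives (1). In (2),
it follows that $C[1/s] \to W[1/s]$ is injective, so a prime of $C$ not containing
$s$ contains the kernel of $C \to W$.

For (3), choose $s \in I$ with nonzero image in $V$, and let $W$ be the image of
$C \to C[1/s] = V[1/s] \subset K$. Since $IB = f(I)$, the map $IV \to IC$ is
surjective, so $IW = IV$. An element of $W$ with a power in $IW$ is therefore
integral over $V$, and so lies in $V$. This shows that $\sqrt{IW} = \q$. Thus
$\q$ is a prime of both $V$ and $W$. The ring $W_\q \subset K$ dominates $V_\q$,
so the two are equal.
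\end{proof}

\section{Testing $v$-sheaves on valuation rings}

Our aim in this section is to show that equivalences of truncated finitary
$v$-sheaves are detected on aic valuation rings, and on those of rank $\leq 1$ in
the presence of aic-$v$-excision. We do so in \S\ref{ss:detect}, after two formal
observations in \S\ref{ss:formal}.

\subsection{Formal properties}
\label{ss:formal}

\begin{lemma}[Mayer--Vietoris]
\label{MV}
Let $\sF$ be a $v$-sheaf (resp.\ an $\arc$-sheaf) of spaces. If $U \to X$ and
$Z \to X$ are monomorphisms and $U \sqcup Z \to X$ is a $v$-cover (resp.\ an
$\arc$-cover), then
\[ \sF(X) \xrightarrow{\sim} \sF(U) \times_{\sF(U \times_X Z)} \sF(Z). \]
In particular, a $v$-sheaf sends surjective closed immersions to equivalences.
\end{lemma}

\begin{proof}
Let $P \subset h_X$ be the union of the representable subpresheaves $h_U$ and
$h_Z$. As a presheaf of spaces, $P$ is both the pushout of
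$h_U \leftarrow h_{U \times_X Z} \to h_Z$ and the realization of the \v{C}ech nerve
of $h_U \sqcup h_Z \to h_X$. Indeed, objectwise these are the standard
descriptions of the union of two subsets of a set. So $\Map(P,\sF)$ is the
displayed fiber product, and, as $\sF$ turns disjoint unions into products, it is
also $\Tot \sF((U \sqcup Z)_\bullet) \simeq \sF(X)$. For the last assertion, take
$U = \emptyset$ and use Lemma~\ref{covers}(1).
\end{proof}

\begin{lemma}
\label{stable}
Finitary $v$-sheaves $\Sch_X^{op} \to \sS_{\leq n}$ are stable under finite limits
and totalizations. For $Y \in \Sch_X$, they are also stable under restriction to
$\Sch_Y$ and under $\sF \mapsto \sF(- \times_X Y)$.
\end{lemma}

\begin{proof}
Finite limits and totalizations in $\sS_{\leq n}$ commute with all limits and with
filtered colimits. The forgetful functor and base change preserve disjoint unions,
fiber products, $v$-covers and cofiltered limits with affine transition maps.
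\end{proof}

\subsection{Maximal counterexamples}
\label{ss:detect}

The next lemma is the heart of the proof.

\begin{lemma}
\label{zorn}
Let $\sF$ be a finitary $v$-sheaf of spaces on $\Sch_X$, all of whose values are
empty or contractible. If $\sF(X) = \emptyset$, then there is an aic valuation
ring $V$ over $X$ such that $\sF(V) = \emptyset$, while $\sF(V_\p)$ and
$\sF(V/\p)$ are contractible for every nonzero nonmaximal prime $\p \subset V$.
\end{lemma}

\begin{proof}
Call a ring $A$ over $X$ \emph{bad} if $\sF(A) = \emptyset$, and \emph{good}
otherwise. The zero ring is good, an algebra over a good ring is good, and a
filtered colimit of bad rings is bad. Moreover, if $\sF(T) = \emptyset$ and
$\bigsqcup_{i=1}^m \spec(A_i) \to T$ is a $v$-cover, then some $A_i$ is bad:
otherwise $\sF$ would be contractible on every term of the \v{C}ech nerve, and
hence on $T$. We apply this to the covers of Lemma~\ref{covers}.

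First, $X$ has an affine open $\spec(A_0)$ with $A_0$ bad. By Zorn's lemma, there
is an ideal $\mathfrak{a} \subset A_0$ maximal among those for which
$A = A_0/\mathfrak{a}$ is bad. Then $A \neq 0$, and $A/(a)$ is good for every
nonzero $a \in A$. If $ab = 0$ in $A$, then the spectra of $A/(a)$ and $A/(b)$
cover $\spec(A)$, so one of these rings is bad, and $a = 0$ or $b = 0$. Thus $A$
is a domain.

Let $K$ be an algebraic closure of the fraction field of $A$. By Zorn's lemma
again, there is a maximal bad $A$-subalgebra $V \subset K$. For $x \in K^\times$,
one of $V[x]$ and $V[x^{-1}]$ is bad, so $x \in V$ or $x^{-1} \in V$. Thus $V$ is a
valuation ring with fraction field $K$.

Let $\p \subset V$ be a nonzero nonmaximal prime. Then
$V \subsetneq V_\p \subset K$, so $V_\p$ is good. A nonzero $x \in \p$ is a root
of a polynomial over $A$ with nonzero constant term $a$, and then
$a \in xV \subset \p$. So $V/\p$ is an algebra over $A/(a)$, and is good as well.
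\end{proof}

\begin{proposition}[Detection of equivalences]
\label{detect}
Let $\varphi \colon \sF \to \sG$ be a map of finitary $v$-sheaves
$\Sch_X^{op} \to \sS_{\leq n}$. Either of the following hypotheses implies that
$\varphi$ is an equivalence.
\begin{enumerate}
\item $\varphi$ is an equivalence on all aic valuation rings over $X$.
\item $\varphi$ is an equivalence on all aic valuation rings of rank $\leq 1$ over
$X$, and both $\sF$ and $\sG$ satisfy aic-$v$-excision.
\end{enumerate}
\end{proposition}

\begin{proof}
For $T \in \Sch_X$ and $g \in \sG(T)$, the fiber of $\varphi$ over $g$ is a
finitary $v$-sheaf on $\Sch_T$ by Lemma~\ref{stable}, and its map to the final
sheaf $\ast$ inherits hypothesis (1) or (2). So we may assume that $\sG = \ast$.

We argue by induction on $n \geq -2$, for all $X$ at once; the case $n = -2$ is
trivial. For $T \in \Sch_X$ and $x,y \in \sF(T)$, the sheaf
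$\ast \times_{\sF} \ast$ on $\Sch_T$ of paths from $x$ to $y$ is $(n-1)$-truncated
and again inherits the hypothesis. By induction it is contractible. Hence every
value of $\sF$ is empty or contractible.

Suppose that some $\sF(T)$ is empty, and let $V$ be the aic valuation ring over
$T$ given by Lemma~\ref{zorn}. As $\sF(V) = \emptyset$, this contradicts (1).
Under (2), the ring $V$ cannot have rank $\leq 1$, so it has a nonzero nonmaximal
prime $\p$. Then $\sF(V_\p)$ and $\sF(V/\p)$ are contractible, and hence so is
$\sF(\kappa(\p))$. By aic-$v$-excision $\sF(V)$ is contractible, which is again a
contradiction.
\end{proof}

\section{The criterion for $\arc$-descent}

We now prove the theorem. Let $R$ be an arbitrary ring.

\begin{theorem}[{Bhatt--Mathew \cite[Theorem~4.1]{BM}}]
\label{main}
Suppose that $\sC$ is compactly generated by cotruncated objects, and that
$\sF \colon \Sch_R^{op} \to \sC$ is a finitary $v$-sheaf. These conditions are
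equivalent:
\begin{enumerate}
\item $\sF$ is an $\arc$-sheaf;
\item $\sF$ satisfies excision;
\item $\sF$ satisfies aic-$v$-excision.
\end{enumerate}
\end{theorem}

For compact $c \in \sC$, the functors $\Map(c,-)$ preserve limits and filtered
colimits, and together they detect equivalences. So each $\Map(c,\sF(-))$ is a
finitary $v$-sheaf, and each of the three conditions holds for $\sF$ exactly when
it holds for all of these sheaves. We may therefore assume that
$\sC = \sS_{\leq n}$. We show that (3) implies (2) in \S\ref{ss:exc}, and finish
the proof in \S\ref{ss:arc}. Two complements, which the proof does not need,
follow in \S\ref{ss:compl}.

\subsection{From aic-$v$-excision to excision}
\label{ss:exc}

We prove excision together with all of its base changes.

\begin{proposition}
\label{exc}
Let $\sF \colon \Sch_R^{op} \to \sS_{\leq n}$ be a finitary $v$-sheaf satisfying
aic-$v$-excision, and let $(A,I) \to (B,J)$ be an excision datum of $R$-algebras.
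For every $T \in \Sch_A$, the map
\begin{equation}
\label{excmap}
\sF(T) \to \sF(T_B) \times_{\sF(T_{B/J})} \sF(T_{A/I})
\end{equation}
is an equivalence.
\end{proposition}

\begin{proof}
Both sides are finitary $v$-sheaves in $T$ by Lemma~\ref{stable}. By
Proposition~\ref{detect}(1), we may assume that $T = \spec(V)$ for an aic valuation
ring $V$. Put $C = V \otimes_A B$, so that $V \otimes_A B/J = C/IC$. If $IV = 0$,
then $IC = 0$ and the claim is trivial. If $IV = V$, then some $s \in I$ is a unit
in $V$, so $V = C$ by Lemma~\ref{milnor}(1), and the claim is again trivial.

Otherwise, take $\q$ and $W$ as in Lemma~\ref{milnor}(3). The valuation ring $W$
has the same fraction field as $V$, so it is aic. The maps
$V \to C \to W \to W_\q = V_\q$ give a diagram
\[
\xymatrix{
\sF(V) \ar[r] \ar[d] & \sF(C) \ar[r] \ar[d] & \sF(W) \ar[r] \ar[d] & \sF(V_\q) \ar[d] \\
\sF(V/IV) \ar[r] & \sF(C/IC) \ar[r] & \sF(W/IW) \ar[r] & \sF(V_\q/IV_\q).
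}
\]
The rings $V/IV$, $W/IW$ and $V_\q/IV_\q$ have reductions $V/\q$, $W/\q$ and
$\kappa(\q)$, and passing to these does not change the value of $\sF$
(Lemma~\ref{MV}). Hence the outer rectangle and the right square are cartesian, by
aic-$v$-excision for $(V,\q)$ and for $(W,\q)$. The middle square is cartesian by
Lemma~\ref{MV}, applied to the closed cover of Lemma~\ref{milnor}(2). Therefore the
left square is cartesian, which is the claim.
\end{proof}

\subsection{From excision to $\arc$-descent}
\label{ss:arc}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (2) implies (3) by Lemma~\ref{basic}. Condition (1) implies (3) by
Lemma~\ref{MV}, applied to the $\arc$-cover of Lemma~\ref{basic}. Condition (3)
implies (2) by Proposition~\ref{exc} with $T = \spec(A)$.

It remains to show that (3) implies (1). Let $Y \to X$ be an $\arc$-cover with
\v{C}ech nerve $Y_\bullet$. For $T \in \Sch_X$, consider the map
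\[ \varphi \colon \sF(T) \to \sG(T) := \Tot \sF(T \times_X Y_\bullet). \]
By Lemma~\ref{stable}, this is a map of finitary $v$-sheaves. Each
$\sF(- \times_X Y_m)$ satisfies aic-$v$-excision: apply Proposition~\ref{exc} to
the datum $(V,\p) \to (V_\p,\p V_\p)$ and the $V$-scheme $(Y_m)_V$. Hence so does
the limit $\sG$. If $V$ is a valuation ring of rank $\leq 1$ over $X$, then
$Y_V \to \spec(V)$ is a $v$-cover by Lemma~\ref{covers}(3), so $\varphi$ is an
equivalence on $V$. By Proposition~\ref{detect}(2), $\varphi$ is an equivalence.
Taking $T = X$ gives descent along $Y \to X$.
\end{proof}

\subsection{Complements on arbitrary $\arc$-sheaves}
\label{ss:compl}

The version of the theorem stated as \cite[Theorem~1.7]{BM} also contains the
assertion that $\arc$-sheaves are $v$-sheaves. For completeness we recall the
reason.

\begin{lemma}[{\cite[Proposition~2.1]{BM}}]
\label{varc}
Every $v$-cover is an $\arc$-cover.
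\end{lemma}

\begin{proof}
Given an extension $V \to W$ with $V$ of rank $\leq 1$, we need a map $W \to W'$
such that $V \to W'$ is an extension and $W'$ has rank $\leq 1$. If $V$ is a field,
take the fraction field of $W$. Otherwise, pick a nonzero nonunit $t \in V$. Let
$\p$ be the largest prime of $W$ not containing $t$, and $\q$ the smallest prime
containing $t$. Then $W' = (W/\p)_\q$ has rank $1$. As $t$ is a nonzero nonunit in
$W'$ and $V$ has only two primes, $V \to W'$ is injective and local.
\end{proof}

Bhatt and Mathew also show, by $\arc$-sheafification, that (1) implies (2) with no
finiteness or truncatedness hypothesis. This too follows from the lemmas above, by
the retraction argument of \cite[\S 4.2]{BM}, which is attributed there to
Voevodsky.

\begin{proposition}[{\cite[Theorem~1.12]{BM}}]
Excision holds for every $\arc$-sheaf $\sF$ on $\Sch_R$ with values in an
$\infty$-category with small limits.
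\end{proposition}

\begin{proof}
By the Yoneda lemma we may assume that $\sF$ takes values in spaces. Let
$(A,I) \to (B,J)$ be an excision datum. Suppose that $A \to V$ is a map to a
valuation ring of rank $\leq 1$ with $IV \neq 0$. In the notation of
Lemma~\ref{milnor}, either $IV = V$ and $C = V$, or $\q$ is maximal and $W = V$. In
both cases $A \to V$ factors through $B$. So
$\spec(A/I) \sqcup \spec(B) \to \spec(A)$ is an $\arc$-cover.

Both sides of \eqref{excmap} are $\arc$-sheaves in $T$. Passing to the \v{C}ech
nerve of this cover, it suffices to treat $T = \spec(D)$, where $A \to D$ factors
through $A/I$ or through $B$. The first case is trivial. In the second, the map
$D \to C = D \otimes_A B$ has a retraction, which gives a diagram
\[
\xymatrix{
\sF(D) \ar[r] \ar[d] & \sF(C) \ar[r] \ar[d] & \sF(D) \ar[d] \\
\sF(D/ID) \ar[r] & \sF(C/IC) \ar[r] & \sF(D/ID)
}
\]
whose rows compose to the identity. The right square is cartesian by
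Lemmas~\ref{milnor}(2), \ref{MV} and~\ref{varc}. Hence so is the left square.
\end{proof}

\end{document}
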